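\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\SED}{\textup{SED}}

\title{Denominators Matter: Complexity and Approximation Thresholds\\ of Deleting Edges to Meet a Sparsity Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $(a,b)$-sparse if every subgraph with $n$ vertices and at least one edge has at most $an-b$ edges. Bounded density ($b=0$) and bounded fractional arboricity ($b=a$) are special cases. We study how few edges must be deleted to make a graph $(a,b)$-sparse. Bentert et al.\ [arXiv 2026] classified the exact complexity for $b=0$ and rational $a$, and asked about approximation. We classify the exact complexity for all real $a$ and $b$. For $a>1$ we also determine the approximability, which is governed by the denominator $q$ of $a$:
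\begin{enumerate}
\item If $q\le 2$, the problem is solvable in randomized polynomial time.
\item If $q\ge 3$, it is APX-hard, and the best polynomial-time ratio is $(1+o(1))\ln q$ as $q\to\infty$, unless P${}={}$NP.
\item If $a$ is irrational, every constant ratio is NP-hard to achieve. For algebraic irrational $a$ and rational $b$, the best ratio is $\Theta(\log n)$.
\end{enumerate}
For rational $a$, the problem is also fixed-parameter tractable in the number $k$ of deletions. It has a randomized compression to $O(k^{q+2})$ bits, while deterministic compression to $O(k^{q-\varepsilon})$ bits is unlikely for $a>1$ and $q\ge3$.
\end{abstract}

\section{Introduction}

The densest subgraph of a graph can be found in polynomial time, but lowering its density with few edge deletions is usually hard. Bazgan, Nichterlein, and Vazquez Alferez~\cite{BNV25} introduced this task as \textsc{Bounded-Density Edge Deletion}. Bentert, Breitkopf, Froese, Herrmann, and Nichterlein~\cite{BBFHN26} then proved that, for a fixed rational target density $\tau$, it is in P if $2\tau\in\N$ or $\tau<2/3$, and NP-hard otherwise. They left open how well the hard cases can be approximated.

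We answer this question for a larger family of problems. Call a graph \emph{$(a,b)$-sparse} if each subgraph $H$ with at least one edge satisfies
\[ |E(H)|\le a|V(H)|-b. \]
Density at most $\tau$ is $(\tau,0)$-sparsity, and fractional arboricity at most $\tau$ is $(\tau,\tau)$-sparsity. Integer pairs give the count matroids of rigidity theory. \textsc{$(a,b)$-Sparse Edge Deletion}, or $(a,b)$-\SED{}, asks for a smallest edge set whose removal leaves an $(a,b)$-sparse graph. If $b>2a-1$, then every edge must go. We therefore assume $a\ge0$ and $b\le 2a-1$ throughout.

Our first result extends the dichotomy to all these counts.

\begin{theorem}\label{thm:dich}
$(a,b)$-\SED{} is NP-hard if
\begin{enumerate}[(i)]
\item $a>1$ and $2a\notin\N$, or
\item $a<1$ and $3a-\max\{b,0\}\ge2$.
\end{enumerate}
Otherwise it is solvable in polynomial time. Randomization is used only if $a>1$, $2a$ is an odd integer, and $b\neq0$.
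\end{theorem}

Our main result determines the approximability. Write $H_q=1+\frac12+\dots+\frac1q\le\ln q+1$.

\begin{theorem}\label{thm:apx}
There are absolute constants $C$ and $q_0$ such that the following hold.
\begin{enumerate}[(i)]
\item Let $a=p/q>1$ in lowest terms. Then $(a,b)$-\SED{} has a polynomial-time $H_q$-approximation. It is APX-hard if $q\ge3$, and NP-hard to approximate within $\ln q-C\ln\ln q$ if $q\ge q_0$.
\item If $a>1$ is irrational, then $(a,b)$-\SED{} is NP-hard to approximate within any constant.
\item Suppose that $a>1$ is an algebraic irrational and $b$ is rational, or that rationals $a>1$ and $b$ are part of the input. Then there is a polynomial-time $O(\log n)$-approximation, and a ratio of $o(\log n)$ is NP-hard to achieve, even for $b=0$.
\item If $a<1$, then there is a polynomial-time $(2+\varepsilon)$-approximation for every $\varepsilon>0$.
\end{enumerate}
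\end{theorem}

For example, reducing the density to $3/2$ is in P. Reducing it to $\sqrt2$ is, up to a constant factor, as hard to approximate as \textsc{Set Cover}. The same contrast holds for fractional arboricity, with a randomized algorithm at $3/2$.

The denominator also controls preprocessing for the number $k$ of deletions. A \emph{compression} is a polynomial-time reduction, to any problem, whose output length is bounded in terms of $k$.

\begin{theorem}\label{thm:fpt}
Fix $a=p/q>1$ in lowest terms and fix $b$. Then $(a,b)$-\SED{} has a randomized $2^{O(qk)}n^{O(1)}$-time algorithm and a randomized compression to $O(k^{q+2})$ bits. Neither produces false positives. If $q\ge3$ and $\varepsilon>0$, there is no deterministic compression to $O(k^{q-\varepsilon})$ bits unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.
\end{theorem}

On the technical side, we show that the problem behaves like \textsc{Set Cover} with sets of size $q$. For the algorithms, we replace each edge by $q$ parallel copies and look for a spanning set in the dual of a count matroid. Known tools for covering and for linear matroids then apply.

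Most of the work lies in one reduction from \textsc{Set Cover} that handles every real $a>1$ and every $b$. It represents sets and elements by cycles that carry evenly spaced extra edges. The cycle lengths come from one-sided rational approximations of $a$. A few shared vertices, called hubs, absorb the offset $b$.

\paragraph{Related Work.}
The closest work is \cite{BBFHN26}. Its reduction from \textsc{Vertex Cover} joins gadgets of density exactly $\tau$ by gadgets of excess $1/q$, so that one deletion repairs $q$ of them. We build on that idea. Our gadgets additionally allow elements of arbitrary frequency, irrational $a$, and arbitrary $b$. When the target density is part of the input, edge deletion is W[1]-hard for the parameter $k$~\cite{BNV25}. Theorem~\ref{thm:fpt} shows that fixing a rational target removes this hardness.

Chandrasekaran, Chekuri, and Kulkarni~\cite{CCK25} studied \emph{vertex} deletion. They gave an $O(\log n)$-approximation through submodular cover, and a matching \textsc{Set Cover} lower bound for integer targets of at least two. Our greedy algorithm follows their approach. At their integer targets, however, edge deletion is easy. Further parameterized results for vertex deletion appear in \cite{RBHN26,MPP26}. For count matroids see \cite{Fra11,LS08}. Theorem~\ref{thm:fpt} uses the exterior-algebra method of Lov\'asz~\cite{Lov77}, as developed for algorithms by Marx~\cite{Mar09} and by Kratsch and Wahlstr\"om~\cite{KW20}.

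\paragraph{Organization.}
Section~\ref{sec:prelim} collects notation and cited results, and Section~\ref{sec:warm} treats integral $a$. Section~\ref{sec:alg} gives the algorithms for $a>1$. Section~\ref{sec:hard} settles the case $a<1$ and proves the lower bounds. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Input graphs are simple, with $n$ vertices and $m$ edges. For an edge set $J$, let $V(J)$ be its set of endpoints. A \emph{solution} is a set $F\subseteq E(G)$ such that $G-F$ is $(a,b)$-sparse. Its minimum size is $\opt(G)$. We write $\|x\|$ for the distance from $x$ to the nearest integer.

\paragraph{Count Matroids.}
Let $p\ge1$ and $\ell<2p$ be integers, and take a loopless multigraph. Call an edge set $A$ independent if $|J|\le p|V(J)|-\ell$ for all nonempty $J\subseteq A$. These sets form the \emph{$(p,\ell)$-count matroid}~\cite{Fra11}. Independence can be tested in polynomial time by submodular function minimization~\cite{Sch03}.

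\paragraph{Submodular Cover.}
Let $g\colon 2^E\to\N$ be monotone and submodular, with $g(\emptyset)=0$ and $g(\{e\})\le q$ for all $e$. The greedy algorithm finds a set $F$ with $g(F)=g(E)$ that is at most $H_q$ times larger than the smallest such set~\cite{Wol82}.

\paragraph{Generic Subspaces.}
Let $(U_i)_{i\in I}$ be finitely many subspaces of a real vector space, and let $d(J)=\dim\sum_{i\in J}U_i$. We use two classical facts.
\begin{description}
\item[(G1)] One can choose linearly independent vectors $x_i\in U_i$, $i\in I$, if and only if $d(J)\ge|J|$ for all $J\subseteq I$~\cite{Rad42}.
\item[(G2)] Suppose that all $U_i$ have dimension at least two and that $W$ is a generic hyperplane. Then $\dim\sum_{i\in J}(U_i\cap W)$ is the minimum of $\sum_h(d(J_h)-1)$ over all partitions $(J_h)$ of $J$ into nonempty parts~\cite{Lov77}.
\end{description}

\paragraph{Set Cover.}
An \emph{$(s,t)$-instance} of \textsc{Set Cover} has sets of size at most $s$, and each element lies in at least one and at most $t$ sets. We denote the optimum of an instance $\mathcal I$ by $\cov(\mathcal I)$. We use the following lower bounds.
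\begin{description}
\item[(S1)] $(3,2)$-instances are APX-hard, since they include \textsc{Vertex Cover} on cubic graphs~\cite{AK00}.
\item[(S2)] There is a constant $C'$ such that, for all sufficiently large $B$, approximating $(B+1,B+1)$-instances within $\ln B-C'\ln\ln B$ is NP-hard. These instances include \textsc{Dominating Set} on graphs of maximum degree $B$~\cite{CC08,Tre01}.
\item[(S3)] For some $\varepsilon>0$, approximating instances of size $N$ within $\varepsilon\ln N$ is NP-hard~\cite{DS14}.
\item[(S4)] For $q\ge3$, deciding whether $qk$ elements can be covered by $k$ given sets of size $q$ has no compression to $O(k^{q-\varepsilon})$ bits, unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$~\cite{DM12}.
\end{description}

\section{Warm Up: Integral Slope}\label{sec:warm}

Let $a\ge1$ be an integer. Edge counts are integers, so we may replace $b$ by $\lceil b\rceil\le2a-1$. The $(a,b)$-sparse edge sets are then the independent sets of a count matroid. The complement of any basis is an optimal solution.

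The same rounding works for rational $a=p/q>0$. Put $\ell=\lceil qb\rceil$, so that $\ell\le2p-q$. Replace each edge of $G$ by $q$ parallel copies, and let $M$ be the $(p,\ell)$-count matroid of the resulting multigraph. For $A\subseteq E(G)$, let $\widehat A$ be the set of all copies of edges in $A$.

\begin{lemma}\label{lem:copies}
A set $F\subseteq E(G)$ is a solution if and only if $\widehat{E(G)\setminus F}$ is independent in $M$. Equivalently, $\widehat F$ spans the dual matroid $M^*$.
\end{lemma}

\begin{proof}
For a nonempty edge set $J$, the inequality $|J|\le a|V(J)|-b$ is equivalent to $q|J|\le p|V(J)|-\ell$. If a set of copies violates the count, then it still does so after we add all their parallel copies. This proves the first equivalence. The second holds because a set is independent exactly when its complement spans the dual.
\end{proof}

We must thus span a matroid with few groups of $q$ elements. The offset $b$ affects the matroid but not the group size.

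\section{Algorithmic Results}\label{sec:alg}

We first approximate the spanning problem greedily. We then represent $M$ by a matrix, which gives the exact and parameterized algorithms.

\subsection{Covering Formulation}

\begin{proposition}\label{prop:greedy}
For $a=p/q>0$, an $H_q$-approximation can be computed in time polynomial in $q$ and the input length.
\end{proposition}

\begin{proof}
Let $g(F)$ be the rank of $\widehat F$ in $M^*$. This function is integral, monotone, and submodular, and $g(\{e\})\le q$. By Lemma~\ref{lem:copies}, $F$ is a solution exactly when $g(F)=g(E(G))$. Apply the greedy algorithm.
\end{proof}

On graphs of a given order, every count is equivalent to one with a small denominator.

\begin{proposition}\label{prop:log}
Let $a>1$. Given the numbers $h_j=\lfloor aj-b\rfloor$ for $2\le j\le n$, an $O(\log n)$-approximation can be computed in polynomial time.
\end{proposition}

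\begin{proof}
Assume $n\ge4$, and consider the polygon
\[ P=\{(\alpha,\beta) : h_j\le\alpha j-\beta\le h_j+1\text{ for }2\le j\le n\}. \]
For small $\eta>0$, the point $(a,b-\eta)$ lies in the interior of $P$. Each vertex of $P$ solves two integer equations whose determinant is less than $n$ in absolute value. Hence the centroid $(\alpha,\beta)$ of any three vertices is an interior point whose coordinates have a common denominator at most $3n^3$.

All defining inequalities are strict at this point, so $\lfloor\alpha j-\beta\rfloor=h_j$ for $2\le j\le n$. Thus $(\alpha,\beta)$-sparsity and $(a,b)$-sparsity agree on subgraphs of $G$. From $h_2\ge1$ we get $\beta\le2\alpha-1$, and from $h_4\ge h_2+2$ we get $\alpha>0$. Proposition~\ref{prop:greedy} gives the ratio $H_{3n^3}$.
\end{proof}

The numbers $h_j$ can be computed in polynomial time in both settings of Theorem~\ref{thm:apx}(iii). This proves the upper bounds in Theorem~\ref{thm:apx}(i) and~(iii).

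\subsection{Representing the Count Matroid}

For the rest of this section, $p$, $q$, and $\ell$ are constants. The following construction is standard, and we include it for completeness.

\begin{lemma}\label{lem:rep}
In randomized polynomial time, one can compute a field $\F$ of prime order $n^{O(1)}$ and a matrix $R$ over $\F$, with one column per element of $M$, such that:
\begin{enumerate}[(i)]
\item every linearly independent set of columns is independent in $M$;
\item any fixed independent set of $M$ is linearly independent with probability at least $2/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each vertex $v$ its own $p$-dimensional coordinate space $\R^p_v$.

Suppose first that $\ell\le0$. Assign to each copy of $uv$ the space $\R^p_u\oplus\R^p_v\oplus\R^{-\ell}$, where the last summand is shared by all copies. A nonempty set $J$ of copies then spans dimension $p|V(J)|-\ell$. By (G1), generic vectors from these spaces represent $M$.

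Now let $\ell>0$. Assign to each copy of $uv$ the intersection of $\R^p_u\oplus\R^p_v$ with $\ell$ generic hyperplanes, the same ones for all copies. After $i\le\ell$ intersections, a set $J$ spans dimension
\[ d_i(J)=\min\sum_h\bigl(p|V(J_h)|-i\bigr), \]
where the minimum is over partitions of $J$. This follows from (G2) by induction on $i$. Indeed, in the resulting double minimum, subdividing a part at the inner level is never better than subdividing it at the outer level. The condition $d_\ell(J)\ge|J|$ holds for all $J\subseteq A$ exactly when $A$ is independent in $M$. By (G1), generic vectors again represent $M$.

In both cases, the generic vectors can be written with integer polynomials of constant degree as entries. For $\ell>0$, restrict the $\ell$ hyperplane equations to the $2p$ coordinates of $u$ and $v$. Append $2p-1-\ell$ rows of fresh variables for each copy, and take the vector of signed maximal minors.

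Substitute random integers from a polynomially large range, and reduce modulo a random prime from a polynomially large range. Identically zero minors remain zero, which gives (i). A fixed nonzero minor has polynomial degree, so it survives the substitution with probability at least $5/6$. Its value then has polynomially many bits, and hence polynomially many prime factors. It survives the reduction with probability at least $5/6$, which gives (ii).
\end{proof}

\subsection{Algorithmic Consequences}

\paragraph{Half-Integral Slope.}
For $q=2$, we seek the largest number of column pairs of $R$ whose union is linearly independent. This is linear matroid parity, which is solvable in polynomial time~\cite{Lov80,GS86}. By Lemmas~\ref{lem:copies} and~\ref{lem:rep}, the remaining edges always form a solution, and it is optimal with probability at least $2/3$. For $b=0$, a deterministic algorithm is given in \cite{BBFHN26}. Together with Section~\ref{sec:warm}, this proves the algorithmic part of Theorem~\ref{thm:dich} for $a\ge1$.

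\paragraph{Few Deletions.}
We now prove the upper bounds in Theorem~\ref{thm:fpt}. Let $R^*$ be a matrix whose $D$ rows form a basis of the kernel of $R$. Removing a set of columns leaves $R$ with independent columns exactly when the corresponding columns of $R^*$ span $\F^D$. Call the $q$ columns of $R^*$ that belong to one edge a \emph{group}. We must decide whether at most $k$ groups span $\F^D$. If $D>qk$, the answer is no, so assume $D\le qk$.

We work in the exterior algebra of $\F^D$, which has dimension $2^D$. A \emph{block} is the exterior product of a subset of one group, where the empty product is $1$. Let $W_i$ be the linear span of all products of $i$ blocks. At most $k$ groups span $\F^D$ if and only if $W_k$ contains a nonzero element of degree $D$. We obtain a basis of $W_{i+1}$ by multiplying a basis of $W_i$ with all blocks and applying Gaussian elimination. This takes $2^{O(qk)}n^{O(1)}$ time in total.

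For the compression, consider each $d\in\{1,\dots,q\}$. Choose a basis of the span of the blocks of degree $d$ that itself consists of blocks. Keep only the groups that contribute a chosen block. There are at most $\sum_{d\le q}\binom Dd=O(k^q)$ of them.

To see that this is safe, take a nonzero product of at most $k$ blocks that has degree $D$. Each factor of positive degree is a linear combination of chosen blocks of the same degree. By linearity, it can be replaced by one of them so that the product stays nonzero. Replacing the factors one at a time shows that at most $k$ kept groups span $\F^D$.

The kept groups take $O(k^{q+1}\log n)$ bits. If $\log n\le k$, this is $O(k^{q+2})$. Otherwise, the algorithm above solves the instance in polynomial time. By Lemma~\ref{lem:rep}, neither procedure has false positives, and both preserve a yes-instance with probability at least $2/3$.

\section{Hardness Results}\label{sec:hard}

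We treat $a<1$ by comparison with the known density cases. The range $a>1$ needs a new construction.

\subsection{Case $a<1$}

Put $h=\lfloor(1-\max\{b,0\})/(1-a)\rfloor$. Let $\mathcal T_h$ be the class of forests whose components have at most $h$ vertices. Note that $h\ge3$ exactly when $3a-\max\{b,0\}\ge2$.

Let $\opt_h(G)$ be the least number of edge deletions needed to reach $\mathcal T_h$. Computing it is trivial for $h=1$ and is a maximum matching problem for $h=2$. For $h\ge3$ it is NP-hard, because $\mathcal T_h$ consists of the graphs of maximum density at most $(h-1)/h$~\cite{BBFHN26}.

There is a simple $2$-approximation for $\opt_h$. Delete all edges outside a maximal spanning forest, and then solve the problem optimally on that forest, which takes polynomial time~\cite{BNV25}. Each of the two steps deletes at most $\opt_h(G)$ edges.

\begin{proposition}
Theorem~\ref{thm:dich} holds for $a<1$, and Theorem~\ref{thm:apx}(iv) holds.
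\end{proposition}

\begin{proof}
Suppose that $b\ge0$. Every cycle, and every tree with more than $h$ vertices, violates the count. Every forest in $\mathcal T_h$ satisfies it. Hence $\opt=\opt_h$, and the claims follow.

Now let $b<0$. Call a component $K$ \emph{heavy} if it is not in $\mathcal T_h$. Its \emph{excess} $|E(K)|-a|V(K)|$ is then at least
\[ \min\{(1-a)(h+1)-1,\ 3(1-a)\}>0. \]
The excess is also at least $(1-a)|V(K)|-1$. In an $(a,b)$-sparse graph, the heavy components have total excess at most $-b$. They therefore have at most $c$ edges in total, for a constant $c=c(a,b)$. Conversely, taking the disjoint union with a forest in $\mathcal T_h$ preserves $(a,b)$-sparsity. It follows that
\[ \opt_h(G)-c\le\opt(G)\le\opt_h(G). \]

If $h\le2$, try every $(a,b)$-sparse subgraph with at most $c$ edges and no isolated vertices. Add a largest $\mathcal T_h$-subgraph on the remaining vertices, and return the best result.

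If $h\ge3$, let $G'$ consist of $c+1$ disjoint copies of $G$. Then $\opt_h(G)\le k$ if and only if $\opt(G')\le(c+1)k$, which proves NP-hardness.

For the approximation, first search exhaustively for an optimal solution of size at most $2c/\varepsilon$. If there is none, the $2$-approximation for $\opt_h$ deletes at most $2\opt(G)+2c\le(2+\varepsilon)\opt(G)$ edges.
\end{proof}

\subsection{Case $a>1$}

The reduction has one gadget per set and one per element. A set gadget has density $a$, or very slightly less. An element gadget has a small excess, which it can pass to the gadget of any set containing the element. Deleting one edge of a set gadget makes room for all elements of that set.

Define
\[ L=\Bigl\lceil\frac1{a-1}\Bigr\rceil,\qquad \Delta=9L+11,\qquad \gamma(j)=\lfloor aj\rfloor+1-aj\in(0,1]. \]
A pair $(r,r')$ of integers is \emph{suitable for $(s,t)$} if
\begin{description}
\item[(A1)] $r\ge t(\Delta+L)$, $\gamma(r)\le1/s$, and $\gamma(r)\le\gamma(j)$ for all $1\le j<r$; and
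\item[(A2)] $r'>\Delta$ and $ar'-\lfloor ar'\rfloor\le\gamma(r)/(2t)$.
\end{description}

\paragraph{Rings.}
For integers $w>r\ge3$, the \emph{ring} $R(r,w)$ is a cycle $v_1,\dots,v_r$ with $w-r$ additional half-edges, called \emph{stubs}. With $\lambda=(w-r)/r$, the vertex $v_i$ carries $\lceil i\lambda\rceil-\lceil(i-1)\lambda\rceil$ stubs. In particular, $v_1$ carries a stub. An \emph{arc} is a path along the cycle. An arc with $j$ vertices carries either $\lfloor j\lambda\rfloor$ or $\lceil j\lambda\rceil$ stubs.

The \emph{weight} of a vertex set in a ring is the number of cycle edges it induces plus the number of stubs it carries. We use two kinds of rings:
\[ \text{the \emph{set ring} } R(r',\lfloor ar'\rfloor),\qquad \text{the \emph{element ring} } R(r,\lfloor ar\rfloor+1). \]
Both are well defined, since $r,r'\ge L$.

\begin{lemma}\label{lem:ring}
Let $(r,r')$ be suitable. Every vertex set $X$ of a set ring has weight at most $a|X|$. So does every proper subset $X$ of the vertices of an element ring. The whole element ring has weight $ar+\gamma(r)$.
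\end{lemma}

\begin{proof}
The weights of the whole rings follow from their definitions. A proper subset splits into maximal arcs, and its weight is the sum of their weights. In $R(r,w)$, an arc with $j<r$ vertices has weight at most
\[ j-1+\lceil j\lambda\rceil<j(1+\lambda)=jw/r. \]
For a set ring, the right-hand side is at most $aj$. For an element ring, (A1) gives
\[ jw/r=aj+\gamma(r)j/r<aj+\gamma(j)=\lfloor aj\rfloor+1. \]
The weight is an integer, so it is at most $\lfloor aj\rfloor$.
\end{proof}

\paragraph{Construction.}
Let $\mathcal I$ be an $(s,t)$-instance, and let $(r,r')$ be suitable for $(s,t)$. We build a graph $G$ in three steps.
\begin{enumerate}
\item For each set $S$, create a set ring, and call its first vertex $x_S$. For each element $e$, create an element ring.
\item On the ring of $e$, choose one stub for each set $S\ni e$, and complete it to an edge ending at $x_S$. These edges are \emph{connectors}, and their ends on the element ring are \emph{ports}. Choose the ports at pairwise distance at least $\Delta$ along the ring. Let $G_0$ be the graph of all cycle edges and connectors.
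\item Add $z=2\Delta(2s+3)\lceil a\rceil$ new vertices, called \emph{hubs}. Complete each remaining stub to an edge ending at a hub. Stubs whose vertices have distance less than $\Delta$ in $G_0$ must receive different hubs.
\end{enumerate}

Step 2 is possible. On an element ring $\lambda>a-1$, so any $L$ consecutive vertices carry a stub. Divide the ring into $t$ arcs of at least $\Delta+L$ vertices, and take at most one port among the first $L$ vertices of each arc.

Step 3 can be done greedily. A path of length less than $\Delta$ in $G_0$ cannot cross an element ring from one port to another. The vertices within distance less than $\Delta$ of a given vertex therefore lie in at most $2s+3$ arcs, each with fewer than $2\Delta$ vertices. Each vertex carries at most $\lceil a\rceil$ stubs, so $z$ hubs suffice.

The graph $G$ is simple. Each edge \emph{belongs to} exactly one ring, as one of its cycle edges or stubs. In particular, connectors belong to element rings.

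The spacing in Steps 2 and 3 makes subgraphs with at most one hub very sparse. This is what lets the reduction work for every $b$.

\begin{lemma}\label{lem:onehub}
Every subgraph of $G$ with $j\ge2$ vertices and at most one hub has at most $a(j-2)+1\le aj-b$ edges.
\end{lemma}

\begin{proof}
Fix a hub $y$, and let $G_1=G[V(G_0)\cup\{y\}]$. A \emph{thread} is a path with $L$ inner vertices, all of degree two in $G_1$. We first show in three steps that every cycle of $G_1$ contains a thread.

First, every cycle of $G_1$ contains a path of $G_0$ with at least $\Delta$ edges. If the cycle visits $y$, take the path between the two neighbors of $y$ on it, and use Step 3. If it avoids $y$, then it is either a whole ring or it crosses an element ring between two distinct ports.

Second, such a path contains an arc with at least $3L+3$ edges. If it uses at least three connectors, then it crosses an element ring between two ports. Otherwise it consists of at most three arcs, which have at least $\Delta-2=9L+9$ edges in total.

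Third, an arc with exactly $3L+3$ edges contains a thread. It is shorter than $\Delta$, so it has at most one vertex incident to a connector and at most one neighbor of $y$. Among its $3L+2$ inner vertices, some $L$ consecutive ones therefore have degree two in $G_1$.

We now prove the bound for subgraphs of $G_1$ by induction on $j$. A forest has at most $j-1\le a(j-2)+1$ edges. Any other subgraph contains a thread. Removing the inner vertices of the thread removes $L$ vertices and $L+1\le aL$ edges, and leaves at least two vertices. The induction hypothesis gives the bound. Finally, $a(j-2)+1\le aj-b$ holds because $b\le2a-1$.
\end{proof}

\begin{lemma}\label{lem:red}
Let $c=\lceil2(az+|b|)/\gamma(r)\rceil$. Then $\opt(G)\le\cov(\mathcal I)$. Moreover, every solution $F$ yields, in polynomial time, a cover of size at most $|F|+c$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be a cover. For each $S\in\mathcal C$, delete one edge from $x_S$ to a hub. We show that the remaining graph is $(a,b)$-sparse. By Lemma~\ref{lem:onehub}, it suffices to consider a vertex set $X$ with at least two hubs. Let $X_0$ be the set of its ring vertices. We count the remaining edges inside $X$ by the ring they belong to, using Lemma~\ref{lem:ring}. For a ring $Q$, write $X_Q=X\cap V(Q)$.
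\begin{itemize}
\item The ring $Q$ of a set $S$ contributes at most $a|X_Q|$. If $S\in\mathcal C$ and $x_S\in X$, it contributes at most $a|X_Q|-1$.
\item The ring $Q$ of an element $e$ contributes at most $a|X_Q|$, unless all edges belonging to $Q$ lie inside $X$. In that case it contributes $a|X_Q|+\gamma(r)$, and $x_S\in X$ for every $S\ni e$.
\end{itemize}
Charge each surplus $\gamma(r)$ to a set of $\mathcal C$ that contains the element. Each such set has $x_S\in X$ and is charged at most $s\gamma(r)\le1$. Hence $X$ spans at most
\[ a|X_0|\le a|X|-2a\le a|X|-b \]
remaining edges. This proves $\opt(G)\le\cov(\mathcal I)$.

Conversely, let $F$ be a solution. For each edge of $F$ that belongs to the ring of a set $S$, select $S$. For each edge of $F$ that belongs to the ring of an element $e$, select any set containing $e$. This selects at most $|F|$ sets. Let $Y$ be the set of uncovered elements, and assume $Y\neq\emptyset$.

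Consider the rings of the elements of $Y$ and of all sets that meet $Y$. No edge of $F$ belongs to any of them. There are at most $t|Y|$ set rings among them. Let $j$ be the total number of vertices of all these rings. Together with the hubs, they span a subgraph of $G-F$ on $j+z$ vertices. By (A2), this subgraph has at least
\[ aj+\gamma(r)|Y|-t|Y|\cdot\frac{\gamma(r)}{2t}=aj+\frac{\gamma(r)|Y|}2 \]
edges. Sparsity bounds this number by $a(j+z)-b$, so $|Y|\le c$. Selecting one more set for each element of $Y$ gives the required cover.
\end{proof}

The error $c$ does not depend on the number of sets or elements, so we can dilute it. Apply the construction to $K$ disjoint copies of $\mathcal I$, which again form an $(s,t)$-instance. Call the resulting graph $G_K$. Then $\opt(G_K)\le K\cov(\mathcal I)$. Taking the best of the $K$ copies, a solution $F$ yields a cover of $\mathcal I$ of size at most $(|F|+c)/K$. This has two consequences.
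\begin{description}
\item[(R1)] For $K=c+1$, we have $\cov(\mathcal I)\le k$ if and only if $\opt(G_K)\le Kk$.
\item[(R2)] For $\eta>0$ and $K=c\lceil1/\eta\rceil$, a $\rho$-approximate solution for $G_K$ yields a $(\rho+\eta)$-approximate cover of $\mathcal I$.
\end{description}
Both reductions run in time polynomial in $|\mathcal I|$, $r$, $r'$, and $K$. It remains to find suitable ring lengths.

\begin{lemma}\label{lem:suit}
Let $a>1$ be fixed.
\begin{enumerate}[(i)]
\item If $a=p/q$ in lowest terms and $2\le s\le q$, then there is a pair suitable for $(s,t)$ with $\gamma(r)=1/q$ and $r,r'=O(t\Delta+q)$.
\item If $a$ is irrational, then there is a suitable pair for every $(s,t)$.
\item If $a$ is an algebraic irrational, then a suitable pair can be found in time polynomial in $s+t$, with $r$, $r'$, and $1/\gamma(r)$ polynomially bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every $\gamma(j)$ is a positive multiple of $1/q$. Choose the least $r\ge t(\Delta+L)$ with $pr\equiv-1\pmod q$, so that $\gamma(r)=1/q$. Let $r'$ be the least multiple of $q$ above $\Delta$.

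(ii) Let $\eta$ be half the minimum of $1/s$ and all $\|aj\|$ with $1\le j\le t(\Delta+L)$. The multiples of $a$ are dense modulo one, so there is a least $r\ge1$ with $\gamma(r)\le\eta$. It satisfies (A1). Next, let $\eta'=\min\{\eta,\gamma(r)/(2t)\}$, and take the least $r'\ge1$ whose multiple $ar'$ has fractional part at most $\eta'$. It satisfies (A2).

(iii) By Liouville's inequality, there are constants $\kappa,d>0$ with $\|aj\|\ge\kappa j^{-d}$ for all $j\ge1$. Given $\xi\in(0,1/2)$, Dirichlet's theorem provides $1\le j_0\le\lceil1/\xi\rceil$ with $\theta=\|aj_0\|\le\xi$. The multiples of $aj_0$ move around the unit circle in steps of length $\theta$. Among the first $\lfloor1/\theta\rfloor$ of them, one has fractional part at most $\xi$ and one has fractional part at least $1-\xi$. Both are of the form $aj$ with $j\le j_0/\theta$, which is polynomial in $1/\xi$.

Now follow (ii). Liouville's inequality bounds $1/\eta$ polynomially, and the preceding argument with $\xi=\eta$ bounds $r$. Liouville's inequality then bounds $1/\gamma(r)$ and $1/\eta'$, and the argument with $\xi=\eta'$ bounds $r'$. Since $a$ is a fixed algebraic number, both lengths can be found by direct search.
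\end{proof}

We can now prove the remaining lower bounds.

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:dich}--\ref{thm:fpt} for $a>1$]
If $2a\notin\N$, then $a$ is irrational or has denominator at least three. Lemma~\ref{lem:suit} gives a fixed suitable pair for $(3,2)$. By (S1), (R1), and (R2), the problem is NP-hard and APX-hard. This completes Theorem~\ref{thm:dich}.

For $a=p/q$ with $q$ large, apply (S2) with $B=q-1$, Lemma~\ref{lem:suit}(i), and (R2) with $\eta=1$. It is NP-hard to approximate within
\[ \ln(q-1)-C'\ln\ln(q-1)-1, \]
which is at least $\ln q-C\ln\ln q$ for an absolute constant $C$. This proves Theorem~\ref{thm:apx}(i).

For irrational $a$, Lemma~\ref{lem:suit}(ii) lets us use (S2) with any fixed large $B$. The rings then have constant size and are built into the reduction, so $a$ need not be computable. This proves Theorem~\ref{thm:apx}(ii).

For algebraic irrational $a$, take an arbitrary \textsc{Set Cover} instance of size $N$ and put $s=t=N$. By Lemma~\ref{lem:suit}(iii), the numbers $r$, $r'$, and $c$ are polynomial in $N$, and so is the size of $G_K$ for $\eta=1$. Now (S3) and (R2) rule out a ratio of $o(\log n)$. If the count is part of the input, choose $a=2+1/N$ and $b=0$. Then $L=1$ and $q=N$, and the choice in Lemma~\ref{lem:suit}(i) gives the same conclusion. This proves Theorem~\ref{thm:apx}(iii).

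Finally, fix $a=p/q$ with $q\ge3$, and take an instance from (S4). We may assume that every element lies in some set. Use $s=q$, and let $t$ be the number of sets. By Lemma~\ref{lem:suit}(i), we have $\gamma(r)=1/q$, so $c$ is a constant. Thus (R1) is a polynomial-time reduction that increases $k$ by a constant factor. A compression of $(a,b)$-\SED{} to $O(k^{q-\varepsilon})$ bits would contradict (S4). This completes Theorem~\ref{thm:fpt}.
\end{proof}

\section{Conclusion}\label{sec:concl}

We classified the exact complexity of edge deletion to $(a,b)$-sparse graphs. For $a>1$, the denominator of $a$ determines the approximation threshold and the degree of compression, up to lower-order terms. In particular, this answers the approximation question of \cite{BBFHN26} for target densities above one.

Some gaps remain. For rational $a>1$, the approximation bounds differ by $O(\ln\ln q)$, and the compression exponents differ by two. For algebraic irrational $a$, we have not determined the constant in front of $\log n$. It would be interesting to know whether it depends on how well $a$ is approximated by rationals. For $a<1$, we do not know the best constant ratio. Our algorithm for half-integral $a>1$ and $b\ne0$ is randomized. The question from \cite{BBFHN26} about clique-width also remains open.

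\begin{thebibliography}{99}\small
\bibitem{AK00} P. Alimonti and V. Kann. Some APX-completeness results for cubic graphs. \emph{Theoret. Comput. Sci.} 237, 2000.
\bibitem{BNV25} C. Bazgan, A. Nichterlein, and S. Vazquez Alferez. Destroying densest subgraphs is hard. \emph{J. Comput. Syst. Sci.} 151:103635, 2025.
\bibitem{BBFHN26} M. Bentert, T.-L. Breitkopf, V. Froese, A. Herrmann, and A. Nichterlein. Density matters: A complexity dichotomy of deleting edges to bound subgraph density. arXiv:2601.03129, 2026.
\bibitem{CCK25} K. Chandrasekaran, C. Chekuri, and S. Kulkarni. On deleting vertices to reduce density in graphs and supermodular functions. arXiv:2503.08828, 2025.
\bibitem{CC08} M. Chleb\'ik and J. Chleb\'ikov\'a. Approximation hardness of dominating set problems in bounded degree graphs. \emph{Inform. and Comput.} 206, 2008.
\bibitem{DM12} H. Dell and D. Marx. Kernelization of packing problems. \emph{SODA}, 2012.
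\bibitem{DS14} I. Dinur and D. Steurer. Analytical approach to parallel repetition. \emph{STOC}, 2014.
\bibitem{Fra11} A. Frank. \emph{Connections in Combinatorial Optimization}. Oxford University Press, 2011.
\bibitem{GS86} H. N. Gabow and M. Stallmann. An augmenting path algorithm for linear matroid parity. \emph{Combinatorica} 6, 1986.
\bibitem{KW20} S. Kratsch and M. Wahlstr\"om. Representative sets and irrelevant vertices: New tools for kernelization. \emph{J. ACM} 67, 2020.
\bibitem{LS08} A. Lee and I. Streinu. Pebble game algorithms and sparse graphs. \emph{Discrete Math.} 308, 2008.
\bibitem{Lov77} L. Lov\'asz. Flats in matroids and geometric graphs. In \emph{Combinatorial Surveys}, Academic Press, 1977.
\bibitem{Lov80} L. Lov\'asz. Matroid matching and some applications. \emph{J. Combin. Theory Ser. B} 28, 1980.
\bibitem{Mar09} D. Marx. A parameterized view on matroid optimization problems. \emph{Theoret. Comput. Sci.} 410, 2009.
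\bibitem{MPP26} A. Micl\u{a}u\c{s}, A. Popa, and A. Popa. Bounded-density vertex deletion beyond vertex cover. arXiv:2610.20395, 2026.
\bibitem{Rad42} R. Rado. A theorem on independence relations. \emph{Quart. J. Math.} 13, 1942.
\bibitem{RBHN26} J. Raupach, T.-L. Breitkopf, A. Herrmann, and A. Nichterlein. On the parameterized complexity of bounded-density vertex deletion. arXiv:2606.26012, 2026.
\bibitem{Sch03} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{Tre01} L. Trevisan. Non-approximability results for optimization problems on bounded degree instances. \emph{STOC}, 2001.
\bibitem{Wol82} L. A. Wolsey. An analysis of the greedy algorithm for the submodular set covering problem. \emph{Combinatorica} 2, 1982.
\end{thebibliography}

\end{document}
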